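\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\Hs{{\rm Hs}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\ot{\otimes}
\def\pf{\noindent{\bf Proof.}\ }
\def\qed{\hfill\rule{6.5pt}{6.5pt}\smallskip}

\newtheorem{teor}{Theorem}
\newtheorem{pred}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\begin{document}

\title{The $GL(m|n)$ type quantum matrix algebras:\\
deformations of glued R-matrices\\
and the components of the variety of Hecke symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $GL(m|n)$ type quantum matrix algebra is built from a Hecke symmetry. The standard Hecke symmetries, as well as Gurevich's non-standard ones, are glued from even and odd blocks. We prove that, for $q$ not a root of unity, no deformation can destroy this structure. If a connected component of the variety of Hecke symmetries contains such a gluing, then every point of the component degenerates to a gluing with the same ordered list of Poincar\'e series of the blocks. The dimension $N$ of the basic space is arbitrary. It follows that the closed orbits in the component of a standard $GL(m|n)$ type R-matrix are exactly those of the multiparameter standard R-matrices, that different parity sequences give different components, and that all RTT algebras in these components have a PBW basis. In the $GL(m)$ case every component acquires a well defined block type. The main tool is a bound on the weights which occur in the cohomology of the RTT algebra. We also construct $GL(3)$ type symmetries with $N^3/24+O(N^2)$ moduli which all degenerate to a single gluing.
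\end{abstract}

\tableofcontents

\section{Introduction}

Gurevich, Pyatov and Saponov proved the Cayley-Hamilton identity for the $GL(m|n)$ type quantum matrix (QM) algebras, factorized it, and expressed the characteristic subalgebra through $m$ even and $n$ odd eigenvalues \cite{GPS1,GPS2}. Their theory applies to any Hecke symmetry of this type. As they stress, the dimension $N$ of the basic space need not equal $m+n$. This leaves the question of which Hecke symmetries, and hence which QM algebras, there are.

For $q$ not a root of unity, every Hecke symmetry has a birank $(m|n)$ and a rational Poincar\'e series \cite{Hai,Dav2,DH} (see \cite{Skr} for a survey). Classifications are available for $N=2$ \cite{Hie}, for the $GL(3)$ type with $N=3$ \cite{EO}, and for rank two \cite{Gur}. When $N=m$ and $n=0$, the quasi-classical solutions are listed by Belavin and Drinfeld \cite{BD} and are quantized in \cite{ESS}. The dimension-preserving unitary case is treated in \cite{NY}. For Lie superalgebras, already the classical r-matrices do not fit into the Belavin-Drinfeld scheme \cite{Kar}. The standard source of examples with $N>m+n$ is the gluing of smaller symmetries \cite{Gur,MM}. The standard R-matrices are themselves glued from one-dimensional blocks.

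A deformation of a gluing need not be a gluing, as the Cremmer-Gervais R-matrix \cite{CG} shows. Our main result, theorem \ref{main}, says that such deformations are always nilpotent: they can be contracted back to a gluing by a one-parameter group of changes of basis. The statement holds on whole connected components, for a fixed $q$, in any dimension, and for the supersymmetric types. It plays the role of the nilpotency condition on Belavin-Drinfeld triples. As far as we know it is new, even for the standard $GL(m|n)$ type R-matrices.

The theorem falls short of a full classification. It does not list the indecomposable blocks, and it produces no new Poincar\'e series. Nor does it decide whether all symmetries with $N=m+n$ lie in the standard components.

The paper is arranged as follows. In section \ref{sec2} the determinants of the blocks are used to construct commuting automorphisms of a gluing, and we bound their eigenvalues on the cohomology of the RTT algebra. The argument is modelled on the fact that a Lie algebra acts trivially on its own cohomology. The answer resembles the weights in the cohomology of a nilradical \cite{Kos}. In section \ref{sec3} this bound is applied to the tangent space of the variety of Hecke symmetries. There we use the deformation cocycles of monoidal functors \cite{Dav1}, the attracting sets of \cite{BB} and results of Luna \cite{Lu}. Section \ref{sec4} contains the applications and an example which shows that degeneration cannot be omitted from the theorem. The example is verified in the appendix.

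\smallskip
We now fix the notation and state the theorem. Throughout, $q\in\C^\times$ is not a root of unity and $\lambda:=q-q^{-1}$. A subscript $i$ on an operator with two arguments means that it acts in the tensor factors $i$ and $i+1$.

\begin{enumerate}
\item[i)] A {\em Hecke symmetry} on a space $V$, $\dim V=N$, is an operator $R\in\End(V^{\ot2})$ such that
\be\label{hecke}
R_1R_2R_1=R_2R_1R_2,\qquad R^2=1+\lambda R,
\ee
and which is skew invertible, that is, the map $Y\mapsto{\rm Tr}_{(2)}(R\,(1\ot Y))$ of $\End(V)$ is bijective. The determinant of this map is a $GL(V)$-invariant polynomial in $R$. So the Hecke symmetries form an affine $GL(V)$-scheme $\Hs(V)$, which contains the closures in $\End(V^{\ot2})$ of its orbits. We say that $R$ {\em degenerates} to $R'$ if $R'$ lies in the closure of the orbit of $R$. An {\em automorphism} of $R$ is an element $g\in GL(V)$ such that $g\ot g$ commutes with $R$.

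\item[ii)] The semisimple Hecke algebra ${\cal H}_p(q)$ acts on $V^{\ot p}$. Its simple modules $S^\nu$ are labelled by Young diagrams. They branch as for the symmetric group, and the Jucys-Murphy elements have the eigenvalues $q^{2\,{\rm content}}$ (see \cite{Ram}). The multiplicities of the $S^\nu$ in $V^{\ot p}$ are locally constant on $\Hs(V)$. The {\em Poincar\'e series} of $R$ is the generating function of the ranks of the antisymmetrizers. We call $R$ {\em even of rank $k$} if the largest number of rows in the occurring diagrams is $k$, and {\em odd of rank $k$} if the largest number of columns is $k$. These are the types $GL(k|0)$ and $GL(0|k)$. In these cases the image in $V^{\ot k}$ of the antisymmetrizer, respectively the symmetrizer, is one-dimensional \cite{Gur,DH}. We call it the {\em determinant line}.

\item[iii)] A Hecke symmetry is a {\em gluing} for an ordered decomposition $V=V_1\oplus\dots\oplus V_r$ if $R(V_i\ot V_j)=V_j\ot V_i$ for all $i\le j$. By (\ref{hecke}) it then has the form
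\be\label{glue}
R|_{V_i\ot V_i}=R^{(i)},\qquad R|_{V_i\ot V_j}=\Phi_{ij},\qquad R|_{V_j\ot V_i}=\Phi_{ij}^{-1}+\lambda\qquad(i<j).
\ee
The maps $\Phi_{ij}$ need not be multiples of the permutation. The {\em blocks} $R^{(i)}$ are skew invertible, because the map in i) is triangular on $\bigoplus_i\End(V_i)$. The {\em shape} of the gluing is the ordered list of the Poincar\'e series of its blocks. It records their dimensions, parities and ranks.

\item[iv)] The {\em RTT algebra} $\A=\A(R)$ is generated by the entries of a matrix $T$ with the relations $R\,(T\ot T)=(T\ot T)\,R$ \cite{FRT}. It is the QM algebra ${\cal M}(R,P)$ of \cite{GPS2}. It is a graded bialgebra, and the dual space of $\A_p$ is the centralizer of ${\cal H}_p(q)$ in $\End(V^{\ot p})$.
\end{enumerate}

\begin{teor}\label{main}
Let $R^0$ be a gluing in which every block, except possibly the last one, is even or odd. Let $R$ lie in the same connected component of $\Hs(V)$ as $R^0$. Then there is a one-parameter subgroup $\xi$ of $GL(V)$ such that
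$$
\lim_{s\to0}\ \xi(s)^{\ot2}\,R\ \xi(s^{-1})^{\ot2}
$$
exists, has a closed orbit, and is a gluing of the same shape as $R^0$.
\end{teor}

\section{Cohomology of the RTT algebra of a gluing}\label{sec2}

In this section $R$ is a gluing as in theorem \ref{main}. For $i<r$ we denote the rank of the $i$-th block by $k_i$. We put $\epsilon_i=1$ if this block is even and $\epsilon_i=-1$ if it is odd.

\subsection{Determinant lines and automorphisms}

A right $\A$-module is the same as a space $M$ with a map $c:M\ot V\to V\ot M$ such that
\be\label{mod}
R_1c_2c_1=c_2c_1R_2\qquad\mbox{on }M\ot V\ot V.
\ee
The correspondence is $c(x\ot v_j)=\sum_iv_i\ot xT^i_j$. For a tensor product, $c_{M\ot M'}=(c_M\ot1)(1\ot c_{M'})$. An automorphism $g$ of $R$ defines a one-dimensional module $\C_g$ with $c=g$, and $\C=\C_1$ is the trivial module. The Yang-Baxter equation gives two modules $V_\pm:=(V,R^{\pm1})$.

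For either sign, equation (\ref{mod}) says that $c_M:M\ot V_\pm\to V_\pm\ot M$ is a homomorphism. In particular, ${\cal H}_p(q)$ acts on $V_\pm^{\ot p}$ by endomorphisms. Iterating $c_M$ we obtain homomorphisms
\be\label{sigma}
\sigma_M:\ M\ot V_\pm^{\ot p}\longrightarrow V_\pm^{\ot p}\ot M .
\ee
They are natural in $M$ and commute with ${\cal H}_p(q)$.

Give $V_{i_1}\ot\dots\ot V_{i_p}$ the {\em weight} $e_{i_1}+\dots+e_{i_p}\in\Z^r$. Let $Q_+$ be the monoid generated by the vectors $e_i-e_{i+1}$. For $\beta\in Q_+$ let ${\rm ht}\,\beta$ be the number of these generators in $\beta$. We write $\mu\ge\mu'$ if $\mu-\mu'\in Q_+$.

By (\ref{glue}), the algebra $\A$ does not lower the weights in $V_+^{\ot p}$ and does not raise them in $V_-^{\ot p}$. Thus both modules are filtered by weight. The graded pieces of $V_\pm$ are modules $V_{i,\pm}$. Their map $c$ sends $V_i\ot V_j$ to $V_j\ot V_i$ and equals $\Phi_{ij}$ for $i<j$, $\Phi_{ji}^{-1}$ for $i>j$, and $(R^{(i)})^{\pm1}$ for $i=j$. The graded pieces of $V_\pm^{\ot p}$ are direct sums of tensor products of the $V_{i,\pm}$.

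For $i<r$ the determinant line $\det_i$ is a submodule of $V_{i,\pm}^{\ot k_i}$. It therefore defines an automorphism $g_i^\pm$ of $R$, which preserves each block. Let $t_i$ act as $q^{2\epsilon_i}$ on $V_i$ and as $1$ on the other blocks.

\begin{lem}\label{lem-g}
The automorphisms $g_i^\pm$ commute, and $g_i^+=t_i\,g_i^-$. For $M=V_{j,\pm}$ the map $\sigma_M:M\ot\det_i\to\det_i\ot M$ acts on $M$ as $t_i^{\pm1}(g_i^\pm)^{-1}$.
\end{lem}

\pf Move $V_j$ across $\det_i$ and back, using the maps $c$ with a fixed sign. For $j\ne i$ the crossings cancel in pairs. For $j=i$ and the sign $+$ we get a Jucys-Murphy element acting on $V_i\ot\det_i$. This space belongs to the diagram $(2,1^{k_i-1})$ in the even case and to $(k_i,1)$ in the odd case. So the element acts as $q^{2\epsilon_i}$. For the sign $-$ we get its inverse. This proves the last two statements.

The map $\sigma$ gives an isomorphism of modules $\det_i\ot\det_j\cong\det_j\ot\det_i$, so $g_i^+$ commutes with $g_j^+$. The $t_i$ commute with all operators which preserve the blocks. \qed

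Let $\Gamma$ be the abelian group generated by the $g_i^\pm$. For $a\in\Z^{r-1}$ we put
$$
g_a^\pm:=\prod_i(g_i^\pm)^{a_i},\qquad t_a:=\prod_it_i^{a_i},\qquad t_a(\mu):=q^{2\sum_{i<r}\epsilon_ia_i\mu_i}.
$$
A {\em pure $\pm$-module of weight $\mu$} is a $\Gamma$-stable submodule of a finite direct sum of tensor products of the $V_{i,\pm}$, all of weight $\mu$. A tensor product of pure modules of the same sign is pure.

Call $a$ {\em admissible} if $a_{r-1}\ge1$ and $a_i-a_{i+1}\ge k_1+\dots+k_{r-1}$ for $i<r-1$. The admissible vectors generate $\Z^{r-1}$.

\begin{lem}\label{lem-X}
For an admissible $a$ there is an idempotent in some ${\cal H}_p(q)$ whose image $X\subset V^{\ot p}$ has the following properties.
\begin{itemize}
\item[a)] $X$ has a unique highest weight, and the corresponding weight space $\ell$ is one-dimensional. It is a submodule $\C_{g_a^+}$ of $X_+$ and a quotient module $\C_{g_a^-}$ of $X_-$.
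\item[b)] For a pure $\pm$-module $M$ of weight $\mu$, the map $\sigma_M:M\ot X\to X\ot M$ preserves the weight spaces of $X$. On $M\ot\ell$ it acts as $t_a(\mu)^{\pm1}(g_a^\pm)^{-1}$.
\end{itemize}
\end{lem}

\pf We use a block version of the hook tableaux of \cite{BR}. Let $m_i$ and $n_i$ be the sums of the ranks of the even, respectively odd, blocks among the first $i$ blocks. Let $H_i$ be the union of the first $m_i$ rows and the first $n_i$ columns. For $i<r$ place a rectangle $\rho_i$ with its upper left box at $(m_{i-1}+1,n_{i-1}+1)$. It has $k_i$ rows and $a_i$ columns if $\epsilon_i=1$, and $a_i$ rows and $k_i$ columns if $\epsilon_i=-1$. By admissibility $\nu:=\bigcup_i\rho_i$ is a Young diagram, and $\nu\cap H_i=\rho_1\cup\dots\cup\rho_i$. Let $X$ be the image of a primitive idempotent for $\nu$.

By (\ref{glue}), the subspace of weight $\mu$ in $V^{\ot p}$ is the ${\cal H}_p(q)$-module induced from $\bigotimes_iV_i^{\ot\mu_i}$. Hence the subspace of weight $\mu$ in $X$ has dimension
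$$
\sum_{\emptyset=\nu^0\subset\nu^1\subset\dots\subset\nu^r=\nu}\ \prod_{i=1}^r\dim{\rm Hom}\bigl(S^{\nu^i/\nu^{i-1}},V_i^{\ot\mu_i}\bigr),\qquad|\nu^i/\nu^{i-1}|=\mu_i .
$$
For an even block, the $i$-th factor vanishes if $\nu^i/\nu^{i-1}$ has a column longer than $k_i$. For an odd block the same holds with rows. By induction on $i$, a nonzero term has $\nu^i\subset H_i$ for all $i<r$. So every weight of $X$ is at most $\sum_{i<r}a_ik_ie_i$, and only the chain $\nu^i=\nu\cap H_i$ contributes to this weight.

By the Pieri rule, $\rho_i$ is the only diagram which occurs both in $V_i^{\ot a_ik_i}$ and in the product of $a_i$ columns (rows, in the odd case) of length $k_i$. Since $\det_i^{\ot a_i}$ is a line, $S^{\rho_i}$ has multiplicity one in $V_i^{\ot a_ik_i}$ and is generated by this line. Thus $\dim\ell=1$, and $\ell$ is the image of $\ell_0:=\bigotimes_i\det_i^{\ot a_i}$ under an element of ${\cal H}_p(q)$. This element is an endomorphism of the graded pieces of $V_\pm^{\ot p}$, and it commutes with $\sigma_M$. So both statements may be checked on $\ell_0$, where they follow from lemma \ref{lem-g}. \qed

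\subsection{The bound on the weights}

Let $M$ and $M'$ be $\Gamma$-stable subquotients of finite sums of tensor powers of $V_+$, or of $V_-$. Taking the module $\C_g$ in (\ref{sigma}), we see that the action of $g\in\Gamma$ on $M$ is an isomorphism of modules $u_M:\C_g\ot M\to M\ot\C_g$. Define the action of $g$ on $\Ext^p_\A(M',M)$ by
\be\label{act}
(g\cdot x)\ot1=u_M\circ(1\ot x)\circ u_{M'}^{-1}.
\ee
This is the usual action, induced by the automorphism $T\mapsto gTg^{-1}$ of $\A$. It is compatible with tensor products and with the long exact sequences of $\Gamma$-stable submodules.

\begin{pred}\label{weights}
Let $M'$ and $M$ be pure $\pm$-modules of weights $\mu'$ and $\mu$, and let $p\le2$. Suppose that $x\in\Ext^p_\A(M',M)$ is nonzero and that $g_a^\pm\cdot x=\chi(a)x$ for all $a\in\Z^{r-1}$. Then there is $\beta\in Q_+$ such that
\be\label{bound}
\chi(a)=t_a\bigl(\pm(\mu-\mu')-\beta\bigr)\qquad\mbox{for all }a.
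\ee
\end{pred}

\pf We use induction on $p$ and begin with the sign $+$. If (\ref{bound}) holds with $\beta=0$, there is nothing to prove. Otherwise choose an admissible $a$ with $\chi(a)\ne t_a(\mu-\mu')$. Let $j:\ell\to X_+$ be the inclusion from lemma \ref{lem-X}.

The map $\sigma$ is a natural transformation between the exact functors $-\ot X_+$ and $X_+\ot-$. Therefore
\be\label{nat}
\sigma_M\circ(x\ot1_X)=(1_X\ot x)\circ\sigma_{M'}\qquad\mbox{in }\Ext^p_\A(M'\ot X_+,X_+\ot M).
\ee
Restricting to $M'\ot\ell$ we obtain $(j\ot1)\circ y=0$, where
$$
y:=\sigma_M\circ(x\ot1_\ell)-(1_\ell\ot x)\circ\sigma_{M'}\ \in\ \Ext^p_\A(M'\ot\ell,\ \ell\ot M).
$$
By lemma \ref{lem-X}b) and (\ref{act}),
$$
u_M\circ y=\bigl(t_a(\mu)-t_a(\mu')\chi(a)\bigr)\,(x\ot1_\ell).
$$
Hence $y\ne0$, and $y$ is a common eigenvector of the $g_b^+$, $b\in\Z^{r-1}$, with the same character $\chi$.

For $p=0$ this contradicts the injectivity of $j$. For $p>0$ the long exact sequence shows that $y$ lies in the image of
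$$
\Ext_\A^{p-1}\bigl(M'\ot\ell,\ (X_+/\ell)\ot M\bigr).
$$
This space is finite dimensional, because $\A$ is finitely generated and $p-1\le1$. So $\chi$ occurs in it. It then occurs in $\Ext_\A^{p-1}(M'\ot\ell,\,Y\ot M)$ for some graded piece $Y$ of $X_+/\ell$. The module $Y$ is pure, and its weight is that of $\ell$ minus an element $\beta'\in Q_+$. The induction hypothesis gives $\chi(b)=t_b(\mu-\mu'-\beta'-\beta'')$ with $\beta''\in Q_+$, as required.

For the sign $-$, choose an admissible $a$ with $\chi(a)\ne t_a(\mu'-\mu)$ and compose (\ref{nat}) with the projection ${\rm pr}:X_-\to\ell$. The element $y$, defined by the same formula, now satisfies $y\circ(1\ot{\rm pr})=0$ and
$$
u_M\circ y=\bigl(t_a(\mu)^{-1}-t_a(\mu')^{-1}\chi(a)\bigr)\,(x\ot1_\ell)\ne0 .
$$
This is impossible for $p=0$. For $p>0$ the element $y$ comes from $\Ext_\A^{p-1}(M'\ot\ker{\rm pr},\ \ell\ot M)$. Passing to a graded piece of $\ker{\rm pr}$ replaces $\mu'-\mu$ by $\mu'-\mu-\beta'$ with $\beta'\in Q_+$, and the induction hypothesis applies again. \qed

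\section{Deformations of a gluing}\label{sec3}

We now apply the results of section \ref{sec2} to $R^0$, so that $\A=\A(R^0)$. Let ${\mathbb T}\cong(\C^\times)^r$ be the group of operators which are scalar on each block. Let $\Delta$ be the Zariski closure of the group generated by the scalars and by the semisimple parts of the $g_i^\pm$. It is a diagonalizable group of automorphisms of $R^0$. It contains the $t_i$, and therefore it contains ${\mathbb T}$, since $q$ is not a root of unity.

\subsection{The tangent space}

Let $Z^2$ be the space of solutions $\dot R$ of the equations (\ref{hecke}) linearized at $R^0$. The tangent space to the orbit is its subspace
$$
B^2:=\{[R^0,\,A\ot1+1\ot A]:\ A\in\End(V)\}.
$$

\begin{lem}\label{lem-tan}
There is a $\Gamma$-equivariant embedding $Z^2/B^2\hookrightarrow\Ext^2_\A(\C,\C)$.
\end{lem}

\pf An element $\dot R\in Z^2$ defines a first order deformation of the representation of ${\cal H}_p(q)$ in $V^{\ot p}$. By semisimplicity there are $J_p\in\End(V^{\ot p})$ with $\dot R_i=[R^0_i,J_p]$ for all $i<p$. We take $J_0=0$. The operator
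$$
\varphi_{p,l}:=J_{p+l}-J_p\ot1-1\ot J_l
$$
commutes with $R^0_i$ for $i\ne p$, so it is a linear form on $\A_p\ot\A_l$. In this description the counit of $\A$ is the identity operator, and the dual of the multiplication is the inclusion of centralizers. The evident identity
$$
\varphi_{p+l,k}+\varphi_{p,l}\ot1=\varphi_{p,l+k}+1\ot\varphi_{l,k}
$$
thus says that $\varphi$ is a Hochschild 2-cocycle with trivial coefficients.

Another choice of the $J_p$ changes $\varphi$ by a coboundary. So the class of $\varphi$ depends linearly and equivariantly on $\dot R$, and it vanishes on $B^2$. Conversely, suppose that $\varphi_{p,l}=\psi_{p+l}-\psi_p\ot1-1\ot\psi_l$ with $\psi_p\in\A_p^*$. Then $J_2-\psi_2=A\ot1+1\ot A$ for $A=J_1-\psi_1$. Since $\psi_2$ commutes with $R^0$, we get $\dot R\in B^2$. \qed

\begin{lem}\label{lem-xi}
There is a one-parameter subgroup $\zeta$ of $\Delta$ whose weights on $Z^2/B^2$ are non-negative, and such that $\Delta$ acts trivially on the subspace of $\zeta$-weight zero.
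\end{lem}

\pf Every weight space of $\Delta$ in $Z^2/B^2$ contains a common eigenvector of $\Gamma$. By lemma \ref{lem-tan} and proposition \ref{weights} with $M=M'=\C$, there are $\beta_+,\beta_-\in Q_+$ such that the semisimple part of $g_a^\pm$ acts on this weight space as $t_a(-\beta_\pm)$.

Take $a_i=\epsilon_i(i-r)$, so that $t_a(-\beta)=q^{2\,{\rm ht}\,\beta}$. The semisimple part $h$ of $g_a^+g_a^-$ then acts on the weight space as
$$
q^{2({\rm ht}\,\beta_++{\rm ht}\,\beta_-)}.
$$
The subgroup of $\C^\times$ generated by $q$ and by the eigenvalues of $h$ on $V$ is finitely generated, and $q$ has infinite order in it. So it admits a homomorphism $v$ to $\Z$ with $v(q)>0$. Let $\zeta(s)$ act as $s^{v(\theta)}$ on the eigenspace of $h$ with eigenvalue $\theta$. Then $\zeta(s)$ lies in the Zariski closure of the group generated by $h$.

The weight of $\zeta$ on our weight space is $2v(q)({\rm ht}\,\beta_++{\rm ht}\,\beta_-)\ge0$. It is zero only when $\beta_+=\beta_-=0$, and then all generators of $\Delta$ act trivially. \qed

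\subsection{A neighbourhood of a gluing}

Here and below, neighbourhoods are taken in the classical topology.

\begin{lem}\label{lem-fix}
A $\Delta$-invariant Hecke symmetry $R$ which is sufficiently close to $R^0$ is a gluing of the same shape.
\end{lem}

\pf Since $R$ is ${\mathbb T}$-invariant, it preserves $V_i\ot V_i$ and $V_i\ot V_j\oplus V_j\ot V_i$. Fix $i<j$ and consider the following components of $R$:
\begin{align*}
S&:V_i\ot V_i\to V_i\ot V_i,& \alpha&:V_i\ot V_j\to V_i\ot V_j,\\
b&:V_i\ot V_j\to V_j\ot V_i,& d&:V_j\ot V_i\to V_j\ot V_i.
\end{align*}
We must show that $\alpha=0$. The component $V_i\ot V_i\ot V_j\to V_i\ot V_j\ot V_i$ of the Yang-Baxter equation reads
\be\label{lin}
\alpha_1b_2S_1-d_2\alpha_1b_2-b_2S_1\alpha_2=0 .
\ee
Regard (\ref{lin}) as a linear equation for a $\Delta$-invariant $\alpha$, with coefficients depending continuously on $R$. It is enough to show that it has no nonzero solution when the coefficients are those of $R^0$.

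In that case $b=\Phi_{ij}$, $d=\lambda$ and $S=R^{(i)}$, so (\ref{lin}) becomes
$$
\alpha_1\,(b_2S_1^{-1})=(b_2S_1)\,\alpha_2 .
$$
The two brackets move a copy of $V_i$ across $V_i\ot V_j$ by means of the maps $c$ of $V_{i,-}$ and of $V_{i,+}$, respectively. Apply this identity $k_i$ times and restrict to $\det_i$. We get
$$
\alpha\,(g_i^-\ot g_i^-)=(g_i^+\ot g_i^+)\,\alpha=q^{2\epsilon_i}(g_i^-\ot g_i^-)\,\alpha .
$$
As $q^2\ne1$, a nonzero solution cannot commute with the semisimple part of $g_i^-\ot g_i^-$. Hence $\alpha=0$ and $R$ is a gluing. Its shape is that of $R^0$, because the ranks of the antisymmetrizers are locally constant. \qed

\begin{pred}\label{local}
Every Hecke symmetry in some neighbourhood of $R^0$ degenerates to a gluing of the same shape, for the same decomposition of $V$.
\end{pred}

\pf Choose a $\Delta$-stable complement $C$ to $B^2$ in $\End(V^{\ot2})$. The action map
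$$
GL(V)\times(R^0+C)\longrightarrow\End(V^{\ot2})
$$
is a submersion at $(1,R^0)$. So it suffices to treat the points close to $R^0$ of the affine $\Delta$-scheme $\Sigma:=\Hs(V)\cap(R^0+C)$. The tangent space of $\Sigma$ at $R^0$ is $Z^2\cap C\cong Z^2/B^2$. Decompose $C=C_-\oplus C_0\oplus C_+$ according to the sign of the $\zeta$-weight.

Let ${\mathfrak m}$ be the ideal of $R^0$ in the coordinate ring of $\Sigma$. By lemma \ref{lem-xi}, the $\zeta$-weights in ${\mathfrak m}/{\mathfrak m}^2$ are non-positive. The same is then true in every ${\mathfrak m}^p/{\mathfrak m}^{p+1}$. A function of positive weight therefore lies in all the ${\mathfrak m}^p$, and by Krull's intersection theorem it vanishes near $R^0$. This applies to the linear coordinates on $C_-$. Thus a point $R\in\Sigma$ close to $R^0$ has the form
$$
R=R^0+x_0+x_+,\qquad x_0\in C_0,\quad x_+\in C_+ .
$$
Under $\zeta(s)$, $s\to0$, it tends to the point $R^0+x_0$ of $\Sigma_0:=\Sigma\cap(R^0+C_0)$, which is again close to $R^0$.

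By lemma \ref{lem-xi}, the group $\Delta$ acts trivially on the tangent space of $\Sigma_0$ at $R^0$. The argument just used shows that the linear coordinates of non-trivial $\Delta$-weight vanish on $\Sigma_0$ near $R^0$. So $R^0+x_0$ is $\Delta$-invariant, and lemma \ref{lem-fix} applies. \qed

\subsection{Proof of the main theorem}

We use the following facts about a reductive group $G$ acting on an affine variety $Y$. Let $\varpi:Y\to Y/\!/G$ be the quotient map, and let ${\mathbb T}\subset G$ be a torus with centralizer $L$.
\begin{itemize}
\item The map $Y^{\mathbb T}/\!/L\to Y/\!/G$ is finite. For $y\in Y^{\mathbb T}$, the orbit $Gy$ is closed if and only if $Ly$ is closed \cite{Lu}.
\item Each fibre of $\varpi$ contains a unique closed orbit. Every point of the fibre tends to a point of this orbit under some one-parameter subgroup \cite{Kem}.
\end{itemize}

\noindent{\bf Proof of theorem \ref{main}.}\ Take $Y=\Hs(V)$ with the reduced structure, $G=GL(V)$ and $L=\prod_iGL(V_i)$. Let ${\cal G}$ be the set of gluings for the given decomposition which have the shape of $R^0$. It is a closed $L$-stable subset of $Y^{\mathbb T}$. Hence $\varpi({\cal G})$ is closed, and so is ${\cal U}:=\varpi^{-1}(\varpi({\cal G}))$.

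The closure of the $L$-orbit of a point of ${\cal G}$ contains a closed $L$-orbit. This orbit lies in ${\cal G}$ and generates a closed $G$-orbit. Therefore the closed orbit in each fibre over $\varpi({\cal G})$ meets ${\cal G}$. In particular, ${\cal U}$ is the set of all points which degenerate to a point of ${\cal G}$.

Every point of ${\cal G}$ satisfies the hypothesis on $R^0$. By proposition \ref{local} it is an interior point of ${\cal U}$. If $R\in{\cal U}$, then the orbit of $R$ meets the interior of ${\cal U}$. The interior is $G$-stable, so it contains $R$.

Thus ${\cal U}$ is open and closed, and it contains the component of $R^0$. The second fact above gives the required one-parameter subgroup. \qed

\section{Components of the variety of Hecke symmetries}\label{sec4}

\subsection{The block type of an even Hecke symmetry}

Note that a submodule of $V_\pm$ is a subspace $U$ with $R^{\pm1}(U\ot V)=V\ot U$.

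\begin{lem}\label{lem-flag}
a) Let $R$ be any Hecke symmetry, and let $0=U_0\subset U_1\subset\dots\subset U_r=V$ be submodules of $V_+$. Then $R$ degenerates to a gluing with blocks on the spaces $U_i/U_{i-1}$. For submodules of $V_-$ the same holds, with the order of the blocks reversed.

b) Let $R$ be a gluing for which all the modules $V_{i,+}$ are simple. Then the submodules of $V_+$ are exactly the sums $V_1\oplus\dots\oplus V_i$.
\end{lem}

\pf a) We have $R(U_j\ot V)=V\ot U_j$ and $R^{-1}(V\ot U_j)=U_j\ot V$. Since $R=R^{-1}+\lambda$, it follows that $R$ preserves $U_j\ot U_j$. So for $i\le j$,
$$
R(U_i\ot U_j)=U_j\ot U_i,\qquad R(U_j\ot U_i)\subset U_i\ot U_j+U_j\ot U_i .
$$
Choose complements $V_i$ to $U_{i-1}$ in $U_i$, and let $\xi(s)$ act on $V_i$ as $s^{-i}$. The limit at $s\to0$ exists, and it maps $V_i\ot V_j$ onto $V_j\ot V_i$ for $i\le j$. For $V_-$, apply this argument to $R^{-1}$.

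b) Let $U\ne0$ be a submodule. Let $i$ be the largest index for which some $u\in U$ has a nonzero component $u_i\in V_i$. For $v\in V_j$ with $j<i$, the component of $R(u\ot v)$ in $V_i\ot V$ is $\lambda\,u_i\ot v$. Hence $v\in U$. So $U$ contains $V_1\oplus\dots\oplus V_{i-1}$, and its image in the simple module $V_{i,+}$ is everything. \qed

\begin{cor}
Let ${\cal C}$ be a connected component of $\Hs(V)$ of the $GL(m)$ type. There is a unique shape $(P_1,\dots,P_r)$ such that every closed orbit in ${\cal C}$ contains a gluing of this shape with simple modules $V_{i,+}$. Moreover:
\begin{itemize}
\item if $r=1$, then $V_+$ and $V_-$ are simple for every $R\in{\cal C}$;
\item if $r>1$, then every $R\in{\cal C}$ degenerates to a gluing of symmetries of smaller rank.
\end{itemize}
\end{cor}

\pf Let $R$ have a closed orbit. Apply lemma \ref{lem-flag}a) to a composition series of $V_+$. The resulting gluing is conjugate to $R$, so its module $V_+$ has the same length. Hence its modules $V_{i,+}$ are simple. By lemma \ref{lem-flag}b) the composition series is unique, and so is the shape. All the blocks are even.

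Let $R'$ be another point of ${\cal C}$ with a closed orbit. By theorem \ref{main}, $R'$ is a gluing with the shape attached to $R$. The flag of this gluing is a part of the unique composition series for $R'$. Exchanging the roles of $R$ and $R'$, we see that the two series have the same length. So the flag is the whole series, and the two shapes coincide. The two final statements now follow from lemma \ref{lem-flag}a) and theorem \ref{main}. \qed

For example, Gurevich's symmetries of rank two with $N\ge3$ have $r=1$, since a gluing of two skew invertible blocks of rank one has $N=2$.

\subsection{The standard $GL(m|n)$ type components}

Let $N=m+n$. A {\em parity sequence} $\epsilon\in\{\pm1\}^N$ has $m$ entries $1$ and $n$ entries $-1$. The gluings of $N$ one-dimensional blocks are the multiparameter standard R-matrices \cite{Man,Sud}:
$$
R_{\epsilon,p}=\sum_i\epsilon_iq^{\epsilon_i}E_{ii}\ot E_{ii}+\sum_{i<j}\bigl(p_{ij}E_{ji}\ot E_{ij}+p_{ij}^{-1}E_{ij}\ot E_{ji}+\lambda E_{jj}\ot E_{ii}\bigr),
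$$
with arbitrary $p_{ij}\in\C^\times$. For a fixed $\epsilon$ they all lie in one connected component ${\cal C}_\epsilon$ of $\Hs(V)$.

\begin{cor}
a) The $\binom{m+n}{n}$ components ${\cal C}_\epsilon$ are distinct.

b) The map $p\mapsto GL(V)\cdot R_{\epsilon,p}$ is a bijection from $(\C^\times)^{N(N-1)/2}$ onto the set of closed orbits in ${\cal C}_\epsilon$. Every $R\in{\cal C}_\epsilon$ degenerates to exactly one $R_{\epsilon,p}$.

c) For every $R\in{\cal C}_\epsilon$ the algebra $\A(R)$ has a filtration whose associated graded algebra is $\A(R_{\epsilon,p})$. In particular, for a suitable basis of $V$, the ordered monomials in the $T^i_j$ with no repeated odd generator form a basis of $\A(R)$.
\end{cor}

\pf The matrix $R_{\epsilon,p}$ is fixed by the diagonal torus, which is its own centralizer. So its orbit is closed, by \cite{Lu}.

Suppose that $g$ conjugates $R_{\epsilon,p}$ into $R_{\epsilon',p'}$. By lemma \ref{lem-flag}b), $g$ preserves the standard flag. The limit used in lemma \ref{lem-flag}a) fixes both matrices and replaces $g$ by its diagonal part. Hence $(\epsilon,p)=(\epsilon',p')$. Together with theorem \ref{main} this proves a) and b).

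For c), take $\xi$ from theorem \ref{main}. The limit is $\xi$-invariant, so $\xi$ preserves its flag and the opposite flag of submodules of $V_-$. Thus $\xi$ is diagonal in the basis in which the limit is $R_{\epsilon,p}$. Give the generators $T^i_j$ their $\xi$-weights, shifted by a common constant so that all degrees are positive. With the appropriate choice of sign, the relations of $\A(R_{\epsilon,p})$ are leading forms of relations of $\A(R)$. So there is a surjection $\A(R_{\epsilon,p})\to{\rm gr}\,\A(R)$. By ii) and iv) both algebras have the same Hilbert series, hence the surjection is bijective. The monomial basis of $\A(R_{\epsilon,p})$ \cite{Man,Sud} lifts to $\A(R)$. \qed

\subsection{Hecke symmetries which degenerate to a given gluing}

For $N>m+n$, the symmetries which degenerate to a given gluing may have many moduli. The following family extends the $GL(3)$ Cremmer-Gervais R-matrix.

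Fix $k\ge1$ and a number $u$ with $u+u^{-1}=(1-k)(q+q^{-1})$. Let $W$ have the basis $x_a,x'_a$ $(1\le a\le k)$, $y,y'$. Put
$$
\iota:=\sum_a\bigl(x_a\ot x'_a+q^{-1}x'_a\ot x_a\bigr)+y\ot y'+u\,y'\ot y .
$$
Let $\pi$ be the bilinear form on $W$ whose only nonzero values on basis vectors are
$$
\pi(x'_a\ot x_a)=\pi(y'\ot y)=1,\qquad\pi(x_a\ot x'_a)=q,\qquad\pi(y\ot y')=u^{-1}.
$$
Set $e:=\iota\,\pi$ and $K:=q-e$. We have
\be\label{TL}
\pi(\iota)=q+q^{-1},\qquad(1\ot\pi)(\iota\ot1)=(\pi\ot1)(1\ot\iota)=1,
\ee
so $K$ is a Hecke symmetry of rank two \cite{Gur}.

Let $g\in GL(W)$ act as $-1$ on $x_a,y$ and as $q$ on $x'_a,y'$. For a tensor $f$ with $f_{abc}=f_{bca}$, define $\gamma:W\to W\ot W$ by
$$
\gamma(x'_a)=\sum_{b,c}f_{abc}\,x_b\ot x_c ,
$$
with $\gamma=0$ on the other basis vectors. On $V=\C z\oplus W$ define $R_f$ by
\be\label{Rf}
\begin{array}{ll}
R_f(z\ot z)=q\,z\ot z,&\quad R_f(z\ot w)=gw\ot z-\gamma(w),\\[1mm]
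R_f|_{W\ot W}=K,&\quad R_f(gw\ot z)=z\ot w+\lambda\,gw\ot z+q^{-1}\gamma(w).
\end{array}
\ee

\begin{pred}\label{example}
Every $R_f$ is a $GL(3)$ type Hecke symmetry in dimension $N=2k+3$, and it degenerates to the gluing $R_0$. The conjugacy classes of the $R_f$ depend on at least $(k^3+2k)/3-N^2$ parameters.
\end{pred}

\pf The equations (\ref{hecke}) are checked in the appendix. The substitution $x_a\mapsto sx_a$, $x'_a\mapsto s^{-1}x'_a$ multiplies $f$ by $s^3$ and changes nothing else. So $R_f$ degenerates to $R_0$, which is glued from an even line and $K$ and is skew invertible. Therefore $R_f$ is skew invertible and of the $GL(3)$ type. Finally, the cyclic tensors $f$ form a space of dimension $(k^3+2k)/3$, whereas a conjugacy class has dimension less than $N^2$. \qed

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

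We verify (\ref{hecke}) for $R=R_f$. The quadratic relation follows from (\ref{Rf}) and from $e\gamma=0$. It implies that the operator $\Theta:=R_1R_2R_1-R_2R_1R_2$ satisfies
$$
R_2\Theta R_1=R_1\Theta R_2=-\Theta .
$$
So $\ker\Theta$ is stable under $R_1$ and $R_2$. The subspaces
$$
W^{\ot3},\qquad z\ot W^{\ot2},\qquad z^{\ot2}\ot W,\qquad\C z^{\ot3}
$$
generate $V^{\ot3}$ under $R_1$ and $R_2$, as one sees by induction on the number of factors $z$. It is therefore enough to check that $\Theta$ vanishes on these four subspaces. For the first and the last this is clear.

On $z\ot z\ot w$, both sides of the Yang-Baxter equation equal $q\,g^2w\ot z\ot z$ when $w$ is one of $x_a,y,y'$. For $w=x'_a$, both sides contain in addition the term
$$
\sum_{b,c}f_{abc}\bigl(q\,x_b\ot z\ot x_c-q^2\,x_b\ot x_c\ot z\bigr).
$$

On $z\ot w\ot w'$, the terms containing $z$ agree because $g\ot g$ commutes with $K$. To write down the other terms, put
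$$
\gamma'(w\ot w'):=\gamma(w)\ot w',\qquad\gamma''(w\ot w'):=gw\ot\gamma(w').
$$
The component of the Yang-Baxter equation in $W^{\ot3}$ is
$$
K_1\gamma''+K_1K_2\gamma'=\gamma''K+K_2\gamma'K .
$$
Since $e_1\gamma'=0$ and $e_2\gamma'e=0$, it reduces to
\be\label{app}
e_1(e_2\gamma'-\gamma'')+(\gamma''+q\gamma')\,e=0 .
\ee
By the cyclicity of $f$,
$$
(\gamma''+q\gamma')\,\iota=\sum_{a,b,c}f_{abc}\,(x_b\ot x_c\ot x_a-x_a\ot x_b\ot x_c)=0 .
$$
By (\ref{TL}), the first term of (\ref{app}) equals $\iota\ot\bigl((1\ot\pi)\gamma'-(\pi\ot1)\gamma''\bigr)$. Both maps in the bracket vanish on all products of basis vectors other than the $x'_a\ot x'_c$. On $x'_a\ot x'_c$ their values are $q\sum_bf_{abc}x_b$ and $q\sum_bf_{cab}x_b$, and these are equal. This proves (\ref{app}).

\end{document}
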